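\documentclass[12pt,reqno]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A sharp central limit theorem for extremal characters of the infinite symmetric group and their Macdonald deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random Young diagrams attached to extremal characters of the infinite symmetric group, together with their Macdonald deformations for all $q,t\in(-1,1)$. For every point of the Thoma simplex we find the joint limit of all rows and columns on the scale $\sqrt n$. For rows and columns of linear growth we prove a local limit theorem with the optimal error $O(n^{-1/2})$ in total variation. The case $q=0$ settles a conjecture of Bufetov and Petrov on Jordan blocks of random triangular matrices over a finite field. We also find, up to an exponentially small error, the law of the differences between the lengths of rows and columns and the letter counts of an independent sample.
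\end{abstract}

\section{Introduction}

We write $\mathbb Y_n$ for the set of Young diagrams with $n$ boxes, and $\lambda_i$, $\lambda'_j$ for the lengths of the rows and columns of a diagram $\lambda$. Fix $q,t\in(-1,1)$ and put
$$
\theta=\frac{1-t}{1-q}.
$$
Let $P_\lambda$ be the Macdonald symmetric functions with parameters $(q,t)$ and let $p_k$ be the power sums. The positive numbers $\dim\lambda$ are defined by $p_1^n=\sum_{\lambda\in\mathbb Y_n}\dim\lambda\cdot P_\lambda$.

A {\it collection} is a triple $\rho=(\{\alpha_i\},\{\beta_j\},\gamma)$ such that
$$
\alpha_1\ge\alpha_2\ge\dots\ge0,\quad \beta_1\ge\beta_2\ge\dots\ge0,\quad \gamma\ge0,\quad
|\rho|:=\sum_i\alpha_i+\sum_j\beta_j+\gamma<\infty .
$$
Symmetric functions are evaluated at $\rho$ by the rule
\begin{equation}\label{spec}
p_1(\rho)=|\rho|,\qquad
p_k(\rho)=\sum_i\alpha_i^k+(-1)^{k-1}\frac{1-q^k}{1-t^k}\sum_j(\theta\beta_j)^k,\quad k\ge2 .
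\end{equation}
Every collection $\cP$ with $|\cP|=1$ gives probability measures
$$
M_n^{\cP}(\lambda)=\dim\lambda\cdot P_\lambda(\cP),\qquad \lambda\in\mathbb Y_n .
$$
For $q=t$ the $P_\lambda$ are the Schur functions, $\theta=1$, and by Thoma's theorem \cite{Th} these measures correspond to the extremal characters of the infinite symmetric group. In general they are the extremal coherent systems on the Young graph with Macdonald multiplicities \cite{Mat}. If $q=0$ and $1/t$ is a prime power, they describe Jordan types of random unipotent triangular matrices over a finite field \cite{BP}. Let $\lambda(n)$ be a random diagram with law $M_n^{\cP}$.

The law of large numbers $\lambda_i(n)/n\to\alpha_i$, $\lambda_j'(n)/n\to\beta_j$ is due to Vershik and Kerov \cite{VK81} for $q=t$ and to Bufetov and Petrov \cite{BP} for $q=0$, $\gamma=0$. Gorin \cite{G} recently proved it for all $0\le q,t<1$.

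Fluctuations have been studied mainly for $q=t$. After the special case treated by F\'eray and M\'eliot \cite{FM}, a Gaussian limit for distinct positive parameters was obtained by Bufetov \cite{Buf} and M\'eliot \cite{M}. Repeated parameters lead to eigenvalues of GUE matrices, see \cite{Ker,J01,Kup,ITW,HX,M,HK}. For finitely many $\alpha_i$ and no other parameters, Deslandes and Houdr\'e \cite{DH} obtained the rate $(\log n)^2/\sqrt n$ in the Kolmogorov distance, for the whole diagram if all $\alpha_i$ are equal and for the first row otherwise. For $q=0$, Borodin \cite{B99} proved a central limit theorem for uniformly random triangular matrices, that is, for $\alpha_i=(1-t)t^{i-1}$. Its extension to arbitrary distinct parameters is \cite[Conjecture 1.8]{BP}.

We treat all $q,t$ and all $\cP$, and we obtain the exact order of the error. To describe the limit, call a maximal set of rows with the same positive $\alpha_i$ a {\it block}; blocks of columns are defined in the same way from the $\beta_j$. Let $a_B$ be the common value of the parameters in a block $B$. For each $B$ take a random Hermitian $|B|\times|B|$ matrix $X_B$ with density proportional to $\exp(-\tr X^2/2a_B)$. Take also a centred Gaussian variable $\Theta$ of variance $\gamma$. All of them are independent. Put $T=\Theta+\sum_B\tr X_B$. For a block of rows, let $(Z_i)_{i\in B}$ be the eigenvalues of
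$$
X_B-a_BT\cdot\mathrm{Id}
$$
in decreasing order. For a block of columns, denote these eigenvalues by $(Z'_j)_{j\in B}$. Finally, put
$$
Z_i=2\sqrt{\theta\gamma}\ \ \text{ if }\alpha_i=0,\qquad\qquad Z_j'=2\sqrt{\gamma/\theta}\ \ \text{ if }\beta_j=0 .
$$

\begin{theorem}[\bf Central limit theorem]
Let $q,t\in(-1,1)$, let $\cP$ be any collection with $|\cP|=1$, and let $K,L\ge0$.

a) As $n\to\infty$,
$$
\Bigl(\Bigl(\frac{\lambda_i(n)-\alpha_in}{\sqrt n}\Bigr)_{i\le K},\
\Bigl(\frac{\lambda'_j(n)-\beta_jn}{\sqrt n}\Bigr)_{j\le L}\Bigr)
\xrightarrow[Law]{}\bigl((Z_i)_{i\le K},\,(Z'_j)_{j\le L}\bigr).
$$

b) Suppose that $\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_L$ are positive and their sum is less than $1$. Then the total variation distance between the laws of
$$
\bigl((\lambda_i(n))_{i\le K},(\lambda'_j(n))_{j\le L}\bigr)
\quad\text{and}\quad
\bigl((\lfloor\alpha_in+\sqrt nZ_i\rfloor)_{i\le K},(\lfloor\beta_jn+\sqrt nZ'_j\rfloor)_{j\le L}\bigr)
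$$
is at most $C/\sqrt n$, where $C=C(q,t,\cP,K,L)$.
\end{theorem}

If the sum in b) equals $1$, then the $K+L$ lengths add up to $n+KL$ outside an event of exponentially small probability. So nothing is lost by omitting one of them.

{\it Remark 1}. If the positive parameters are distinct, the corresponding $Z_i,Z'_j$ are centred and jointly Gaussian, with
$$
\E Z_iZ_k=\alpha_i\delta_{ik}-\alpha_i\alpha_k,\qquad
\E Z'_jZ'_k=\beta_j\delta_{jk}-\beta_j\beta_k,\qquad
\E Z_iZ'_j=-\alpha_i\beta_j .
$$
Thus a) contains \cite[Theorem 1]{Buf} and proves \cite[Conjecture 1.8]{BP} (our $\beta_j$ is $\beta_j/(1-t)$ in \cite{BP}). The coordinates with zero parameter have zero limiting variance, as conjectured there, but they are not centred when $\gamma>0$.

{\it Remark 2}. Part b) gives the bound $O(n^{-1/2})$ for the Kolmogorov distance, and so removes the logarithms from the rates of \cite{DH}. This order is exact whenever $K+L\ge1$, because a variable on a lattice of mesh $n^{-1/2}$ is compared with one that has a density. We show in section 3.2 that the bound in total variation cannot be improved in general either.

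{\it Remark 3}. For $q=t$, $\gamma=1$ the limit $\lambda_1(n)/\sqrt n\to2$ is classical \cite{LS,VK77}. For nonnegative $q,t$ the first row and column can also be approached through Borodin's comparison of Macdonald and Schur measures \cite{B18}, see also \cite{ABW}. We do not study fluctuations of order smaller than $\sqrt n$ for rows with $\alpha_i=0$, nor the Jack limit $q,t\to1$.

\medskip

As in \cite{Buf}, the central limit theorem comes from a comparison with independent sampling. Consider $n$ independent letters, each equal to $x_i$ with probability $\alpha_i$, equal to $y_j$ with probability $\beta_j$, and drawn from a continuous alphabet with probability $\gamma$. Let $N_{x_i}(n)$, $N_{y_j}(n)$ be the letter counts. For $z\in\mathbb C^K$, $w\in\mathbb C^L$ let $\cP_{z,w}$ be obtained by replacing $\alpha_i$ with $\alpha_iz_i$ ($i\le K$) and $\beta_j$ with $\beta_jw_j$ ($j\le L$) in \eqref{spec}. We couple the counts with $\lambda(n)$ by
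\begin{equation}\label{coupling}
\E\Bigl[\mathbf 1_{\lambda(n)=\lambda}\prod_{i\le K}z_i^{N_{x_i}(n)}\prod_{j\le L}w_j^{N_{y_j}(n)}\Bigr]
=\dim\lambda\cdot P_\lambda(\cP_{z,w}).
\end{equation}
The right-hand side is a polynomial with nonnegative coefficients (section 2.1), and its sum over $\lambda\in\mathbb Y_n$ is $p_1(\cP_{z,w})^n$. So both marginals are correct. For $q=t$ this is the coupling given by the generalised RSK algorithm and used in \cite{Buf}. To see this, apply the formula of \cite{KV86} for the law of the RSK shape to the normalised collection $\cP_{z,w}$ with positive $z,w$.

Introduce the following independent random variables. Their indices run over the positive parameters only, and $(u;q)_r=\prod_{0\le k<r}(1-uq^k)$.
\begin{itemize}
\item $U_i$ and $U'_j$ are Poisson with means $\theta\gamma/\alpha_i$ and $\gamma/(\theta\beta_j)$.
\item For $\alpha_i>\alpha_k$, the probability $\Prob(G_{ik}=r)$, $r\ge0$, is proportional to $\frac{(t;q)_r}{(q;q)_r}(\alpha_k/\alpha_i)^r$.
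\item For $\beta_j>\beta_k$, the probability $\Prob(G'_{jk}=r)$, $r\ge0$, is proportional to $\frac{(q;t)_r}{(t;t)_r}(\beta_k/\beta_j)^r$.
\item $Y_{ij}\in\{0,1\}$ and $\Prob(Y_{ij}=1)=\theta\beta_j/(\alpha_i+\theta\beta_j)$.
\end{itemize}
Put
\begin{align*}
\xi_i&=U_i+\sum_{k:\,\alpha_k<\alpha_i}G_{ik}-\sum_{k:\,\alpha_k>\alpha_i}G_{ki}+\sum_jY_{ij},\\
\xi'_j&=U'_j+\sum_{k:\,\beta_k<\beta_j}G'_{jk}-\sum_{k:\,\beta_k>\beta_j}G'_{kj}+\sum_i(1-Y_{ij}).
\end{align*}
Since the parameters are summable, these series converge and have exponential tails.

\begin{theorem}
Let $q,t\in(-1,1)$, $|\cP|=1$, and suppose that the first $K$ rows and the first $L$ columns form a union of blocks. For a block $B$ of rows in this union put
$$
\epsilon_B(n)=\sum_{i\in B}\bigl(\lambda_i(n)-N_{x_i}(n)\bigr),\qquad \xi_B=\sum_{i\in B}\xi_i ,
$$
and for a block of columns use $\lambda'_j(n)$, $N_{y_j}(n)$, $\xi'_j$ instead. Take the $\xi_B$ independent of $\lambda(n)$. Then there are constants $C,c>0$ such that the total variation distance between the laws of
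$$
\bigl(\lambda(n),(\epsilon_B(n))_B\bigr)\quad\text{and}\quad\bigl(\lambda(n),(\xi_B)_B\bigr)
$$
is at most $Ce^{-cn}$. Moreover, $\E e^{c|\epsilon_B(n)|}\le C$ and $|\E\epsilon_B(n)-\E\xi_B|\le Ce^{-cn}$ for all $n$.
\end{theorem}

{\it Remark 4}. Theorem 2 of \cite{Buf} is the bound $\E|\epsilon_B(n)|\le C$ for $q=t$ and distinct parameters. For $q=t$ and $\alpha_i>0$ of multiplicity one, our theorem gives
$$
\E\lambda_i(n)=\alpha_in+\frac{\gamma}{\alpha_i}+\sum_{k>i}\frac{\alpha_k}{\alpha_i-\alpha_k}
-\sum_{k<i}\frac{\alpha_i}{\alpha_k-\alpha_i}+\sum_j\frac{\beta_j}{\alpha_i+\beta_j}+O(e^{-cn}).
$$
For finitely many distinct $\alpha_k$ and no other parameters, the constant term was found in \cite{ITW} (first row) and in \cite{OW}.

\section{Main lemmas}

\subsection{}

The identities in this section are taken from \cite[Ch.~VI, \S\S2--7]{Mac}. Below $C,c$ denote positive constants which do not depend on $n$ and may change from line to line, and $0^0=1$.

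We write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\dots$. Let $Q_\lambda=b_\lambda P_\lambda$ and $g_r=Q_{(r)}$; in particular $g_1=\theta p_1$. Here $b_\lambda$ is the product over the boxes of $\lambda$ of $(1-q^at^{l+1})/(1-q^{a+1}t^l)$, where $a$ and $l$ are the arm and leg lengths of the box. The union $(\sigma,\sigma')$ of two collections is defined by adding their power sums. A number $x$ in such a union is treated as an $\alpha$-parameter. The branching rule is $P_\lambda(\sigma,\sigma')=\sum_\mu P_{\lambda/\mu}(\sigma')P_\mu(\sigma)$. Its one-variable case and the Pieri rule read
\begin{equation}\label{pieri}
P_\lambda(x,\sigma)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,x^{|\lambda/\mu|}P_\mu(\sigma),\qquad
g_rP_\mu=\sum_{\lambda\succ\mu,\ |\lambda/\mu|=r}\varphi_{\lambda/\mu}P_\lambda .
\end{equation}
We have $\varphi_{\lambda/\mu}=\psi_{\lambda/\mu}\,b_\lambda/b_\mu$. With $f(u)=(tu;q)_\infty/(qu;q)_\infty$ the coefficients are \cite[Ch.~VI, \S6, Ex.~2]{Mac}
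\begin{align}
\psi_{\lambda/\mu}&=\prod_{1\le i\le j}
\frac{f(q^{\mu_i-\mu_j}t^{j-i})}{f(q^{\mu_i-\lambda_{j+1}}t^{j-i})}\cdot
\frac{f(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}{f(q^{\lambda_i-\mu_j}t^{j-i})},\label{psi}\\
\varphi_{\lambda/\mu}&=\prod_{1\le i\le j}
\frac{f(q^{\lambda_i-\lambda_j}t^{j-i})}{f(q^{\lambda_i-\mu_j}t^{j-i})}\cdot
\frac{f(q^{\mu_i-\mu_{j+1}}t^{j-i})}{f(q^{\mu_i-\lambda_{j+1}}t^{j-i})}.\label{phi}
\end{align}
Each fraction equals $1$ for large $j$. The function $f$ is holomorphic and has no zeros in a neighbourhood of the closed unit disc. It is positive on $[-1,1]$, and
\begin{equation}\label{logf}
|\log f(u)|\le C|u|,\qquad -1\le u\le1 .
\end{equation}
For $\rho=(\{\alpha_i\},\{\beta_j\},\gamma)$ and $\alpha_1|u|<1$ we have
\begin{equation}\label{H}
H_\rho(u):=\sum_{r\ge0}g_r(\rho)u^r=e^{\theta\gamma u}\prod_i\frac{(t\alpha_iu;q)_\infty}{(\alpha_iu;q)_\infty}\prod_j(1+\theta\beta_ju).
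\end{equation}

Let $\rho^*=(\{\beta_j\},\{\alpha_i\},\gamma)$, regarded as a collection for the parameters $(t,q)$. Macdonald's duality gives
\begin{equation}\label{dual}
P_{\lambda/\mu}(\rho;q,t)=\theta^{|\lambda/\mu|}Q_{\lambda'/\mu'}(\rho^*;t,q),\qquad
M_n^{\cP}(\lambda;q,t)=M_n^{\cP^*}(\lambda';t,q).
\end{equation}
So every statement on rows has a counterpart for columns, with $\theta$ replaced by $1/\theta$.

The skew functions are nonnegative at a single $\alpha$-parameter by \eqref{psi}, and at a single $\beta$-parameter by \eqref{dual}. By branching and passing to a limit they are nonnegative at every collection. Hence $P_\lambda(\rho)$ is a polynomial with nonnegative coefficients in any finite set of the parameters $\alpha_i,\beta_j$. A {\it twist} $\tilde\rho$ of $\rho$ is obtained by multiplying finitely many of these parameters by complex numbers of modulus $1$. It follows that $|P_\lambda(\tilde\rho)|\le P_\lambda(\rho)$.

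\begin{lemma}\label{Lcoef}
a) Let $d\ge1$ and $\mu\prec\lambda$. Put
$$
\kappa=(\lambda_1,\dots,\lambda_d),\quad \nu=(\lambda_{d+1},\dots),\quad
\kappa^-=(\mu_1,\dots,\mu_{d-1}),\quad \nu^+=(\mu_d,\mu_{d+1},\dots).
$$
Then $\psi_{\lambda/\mu}=\psi_{\kappa/\kappa^-}\,\varphi_{\nu^+/\nu}\,\exp\bigl(O(|q|^{\lambda_d-\mu_d})\bigr)$.

b) Removing the first row of $\lambda$ changes $\log b_\lambda$ by $O(1)$. In particular $|\log b_\lambda|\le C\lambda_1'$.

c) If $\lambda/\mu$ is a single box, then $\varphi_{\lambda/\mu}\ge c$.

The constants depend only on $q$, $t$ and $d$.
\end{lemma}

\begin{proof}
a) Denote the two fractions in \eqref{psi} by $A_{ij}$ and $A'_{ij}$. The factors with $j<d$ give $\psi_{\kappa/\kappa^-}$. Comparison with \eqref{phi} shows that
$$
\prod_{d\le i\le j}A_{ij}\prod_{d<i\le j}A'_{ij}=\varphi_{\nu^+/\nu}.
$$
There remain $A_{ij}$ with $i<d\le j$ and $A'_{ij}$ with $i\le d\le j$. In these factors every exponent of $q$ is at least $\lambda_d-\mu_d$. Apply \eqref{logf} and sum $|t|^{j-i}$ over $i\le d\le j$.

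b) The boxes below the first row keep their arms and legs. A box of the first row with arm length $a$ contributes $O(|q|^a)$ to $\log b_\lambda$, and these arm lengths are distinct.

c) If the box is in row $k$, only the factors with $j\in\{k-1,k\}$ in \eqref{phi} can differ from $1$. Apply \eqref{logf}.
\end{proof}

\subsection{}

For a collection $\sigma$ and $\tau>0$ consider the poissonized measure
$$
\widetilde M_\tau^\sigma(\lambda)=e^{-\tau|\sigma|}\frac{\tau^{|\lambda|}}{|\lambda|!}\dim\lambda\cdot P_\lambda(\sigma)
$$
on the set of all diagrams. The next lemma is a form of \cite[Proposition 3.1]{G}.

\begin{lemma}\label{Lcoup}
For any collections $\sigma,\sigma'$ there is a random pair $\mu\subset\lambda$ such that $\mu$ has law $\widetilde M_\tau^{\sigma}$, $\lambda$ has law $\widetilde M_\tau^{(\sigma,\sigma')}$, and $|\lambda/\mu|$ is Poisson with mean $\tau|\sigma'|$ and independent of $\mu$. If $\sigma'$ consists of $k$ $\alpha$-parameters, then
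$$
\lambda_{k+1}\le\mu_1,\qquad |\lambda/\mu|\le\lambda_1+\dots+\lambda_k .
$$
\end{lemma}

\begin{proof}
Give the pair the weight $e^{-\tau(|\sigma|+|\sigma'|)}\frac{\tau^{|\lambda|}}{|\lambda|!}\dim\lambda\cdot P_{\lambda/\mu}(\sigma')P_\mu(\sigma)$. Expanding $p_1^n$ on a union of two alphabets by the branching rule and by the binomial formula, we get
$$
\sum_{\lambda\in\mathbb Y_n}\dim\lambda\cdot P_{\lambda/\mu}=\binom n{|\mu|}\dim\mu\cdot p_1^{\,n-|\mu|}.
$$
This identity and the branching rule give the stated laws. If $\sigma'$ consists of $k$ $\alpha$-parameters, then by \eqref{pieri} each column of $\lambda/\mu$ has at most $k$ boxes. Both inequalities follow.
\end{proof}

If $(\sigma,\sigma')=\cP$, we may condition on $|\lambda|=n$. Then $\lambda$ has law $M_n^{\cP}$, the size $|\mu|$ is binomial with parameters $n$ and $|\sigma|$, and given $|\mu|=m$ the diagram $\mu$ has law $M_m^{\sigma/|\sigma|}$.

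The following inequality plays the role of Rains's identity \cite{R} in last-passage percolation. The use of that identity for tail bounds appears in \cite{EJS}.

\begin{lemma}\label{Lmgf}
Let $\sigma$ be obtained from $\cP$ by deleting $\alpha_1,\dots,\alpha_{i-1}$, and let $\alpha_i<a<a'$. Then
$$
\E\,(a'/a)^{\lambda_i(n)}\le C\,e^{(a'-a)n}\,\frac{H_\sigma(1/a)}{H_\sigma(1/a')},
$$
where $C$ depends only on $q$ and $t$.
\end{lemma}

\begin{proof}
Fix a diagram $\lambda$. The diagrams $\Lambda\succ\lambda$ are exactly $\Lambda=(m,\nu_1,\nu_2,\dots)$ with $m\ge\lambda_1$ and $\nu\prec\lambda$, and $|\Lambda/\lambda|=m-|\lambda/\nu|$. Lemma \ref{Lcoef} with $d=1$ and \eqref{pieri} give
\begin{gather*}
\varphi_{\Lambda/\lambda}=\frac{b_\Lambda}{b_\lambda}\psi_{\Lambda/\lambda}\le C\frac{b_\nu}{b_\lambda}\varphi_{\lambda/\nu}=C\psi_{\lambda/\nu},\\
P_\Lambda(a,\sigma)\le C\sum_{\mu\succ\nu}\varphi_{\mu/\nu}\,a^{m-|\mu/\nu|}P_\mu(\sigma)=Ca^mH_\sigma(1/a)P_\nu(\sigma).
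\end{gather*}
Therefore
\begin{align*}
H_{(a,\sigma)}(1/a')P_\lambda(a,\sigma)
&=\sum_{\Lambda\succ\lambda}\varphi_{\Lambda/\lambda}\,(a')^{-|\Lambda/\lambda|}P_\Lambda(a,\sigma)\\
&\le CH_\sigma(1/a)\sum_{m\ge\lambda_1}(a/a')^m\sum_{\nu\prec\lambda}\psi_{\lambda/\nu}\,(a')^{|\lambda/\nu|}P_\nu(\sigma)\\
&=CH_\sigma(1/a)\frac{(a/a')^{\lambda_1}}{1-a/a'}P_\lambda(a',\sigma).
\end{align*}
By \eqref{H}, $H_{(a,\sigma)}(1/a')=H_\sigma(1/a')f(a/a')/(1-a/a')$, and $f\ge c$ on $[0,1]$. Hence
$$
(a'/a)^{\lambda_1}P_\lambda(a,\sigma)\le C\,\frac{H_\sigma(1/a)}{H_\sigma(1/a')}\,P_\lambda(a',\sigma).
$$
Multiply by $e^{-n(a+|\sigma|)}n^{|\lambda|}\dim\lambda/|\lambda|!$ and sum over all $\lambda$. We obtain the required bound for the first row under $\widetilde M_n^{(a,\sigma)}$. By Lemma \ref{Lcoup} it holds for the first row under $\widetilde M_n^{\sigma}$, and then for the $i$-th row under $\widetilde M_n^{\cP}$.

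The Pieri rule with $r=1$ couples the diagrams so that $\lambda(n)\subset\lambda(n+1)$; the transition probabilities are $\theta^{-1}\varphi_{\Lambda/\lambda}P_\Lambda(\cP)/P_\lambda(\cP)$. A Poisson variable with mean $n$ is at least $n$ with probability bounded away from zero. So the bound passes from $\widetilde M_n^{\cP}$ to $M_n^{\cP}$.
\end{proof}

{\bf Corollary} (proved in \cite{G} for $0\le q,t<1$). For all $i,j$ and $\varepsilon>0$,
\begin{equation}\label{lln}
\Prob\bigl(|\lambda_i(n)-\alpha_in|>\varepsilon n\bigr)+\Prob\bigl(|\lambda'_j(n)-\beta_jn|>\varepsilon n\bigr)\le Ce^{-cn}.
\end{equation}

Indeed, take $\alpha_i<a<a'<\alpha_i+\varepsilon$. Then $a'-a<(\alpha_i+\varepsilon)\log(a'/a)$, and Markov's inequality bounds the upper tail of $\lambda_i(n)$. By Lemma \ref{Lcoup}, $\lambda_1(n)+\dots+\lambda_i(n)$ dominates a binomial variable with parameters $n$ and $\alpha_1+\dots+\alpha_i$. Together with the upper tails of the first $i-1$ rows, this bounds the lower tail. For columns use \eqref{dual}.

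\subsection{}

We now show that a group of rows splits off from $P_\lambda$ when it is much longer than the next row. We write $a^d$ inside a symmetric function for $d$ variables equal to $a$.

\begin{lemma}\label{Lfact}
Let $d\ge1$, let $\sigma$ be a collection, and let $a>0$ exceed all $\alpha$-parameters of $\sigma$. There are $C,c>0$ such that for every twist $\tilde\sigma$ of $\sigma$, all $x\in\mathbb C^d$ with $|x_1|=\dots=|x_d|=a$, and every diagram $\lambda$,
$$
\Bigl|P_\lambda(x,\tilde\sigma)-P_\kappa(x)P_\nu(\tilde\sigma)\prod_{i=1}^dH_{\tilde\sigma}(1/x_i)\Bigr|
\le Ce^{-c(\lambda_d-\lambda_{d+1})}P_\kappa(a^d)P_\nu(\sigma),
$$
where $\kappa=(\lambda_1,\dots,\lambda_d)$ and $\nu=(\lambda_{d+1},\dots)$.
\end{lemma}

\begin{proof}
We use induction on $d$. Put $h=\lambda_d-\lambda_{d+1}$ and $x'=(x_1,\dots,x_{d-1})$. Consider the pairs $(\kappa^-,\nu^+)$ such that $\kappa^-\prec\kappa$ has at most $d-1$ rows and $\nu^+\succ\nu$. Put $r=|\nu^+/\nu|$. By both rules in \eqref{pieri},
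\begin{multline}\label{main}
P_\kappa(x)P_\nu(\tilde\sigma)\prod_{i\le d}H_{\tilde\sigma}(1/x_i)\\
=\sum_{\kappa^-,\nu^+}\psi_{\kappa/\kappa^-}\varphi_{\nu^+/\nu}\,x_d^{|\kappa/\kappa^-|-r}\,
P_{\kappa^-}(x')P_{\nu^+}(\tilde\sigma)\prod_{i<d}H_{\tilde\sigma}(1/x_i).
\end{multline}
The diagrams $\mu\prec\lambda$ correspond, as in Lemma \ref{Lcoef}, to the pairs with $\nu_1^+\le\lambda_d$. So
\begin{equation}\label{exact}
P_\lambda(x,\tilde\sigma)=\sum_{\kappa^-,\nu^+:\ \nu^+_1\le\lambda_d}\psi_{\lambda/\mu}\,x_d^{|\kappa/\kappa^-|-r}\,P_\mu(x',\tilde\sigma).
\end{equation}

We claim that for each pair the terms of \eqref{main} and \eqref{exact} differ by at most
\begin{equation}\label{term}
Ce^{-c\max(h-r,\,0)}\;\psi_{\kappa/\kappa^-}\,a^{|\kappa/\kappa^-|}P_{\kappa^-}(a^{d-1})\;\varphi_{\nu^+/\nu}\,a^{-r}P_{\nu^+}(\sigma).
\end{equation}
If $\nu_1^+>\lambda_d$, the term of \eqref{exact} is absent and $r>h$, so the claim holds. Otherwise $\lambda_d-\mu_d\ge\max(h-r,0)$. Apply Lemma \ref{Lcoef}a to $\psi_{\lambda/\mu}$. For $d=1$ this is enough, as $\mu=\nu^+$. For $d>1$ apply also the inductive hypothesis to $P_\mu(x',\tilde\sigma)$, noting that $\mu_{d-1}-\mu_d\ge\lambda_d-\mu_d$. The claim follows.

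Decrease $c$ so that $H_\sigma(e^c/a)$ converges. By \eqref{pieri}, the sum of \eqref{term} over all pairs is at most $Ce^{-ch}H_\sigma(e^c/a)P_\kappa(a^d)P_\nu(\sigma)$.
\end{proof}

\subsection{}

For $d$ variables put $V(z)=\prod_{i<j}(z_i-z_j)$, $\delta=(d-1,\dots,1,0)$, $D=d(d-1)/2$, and
$$
W(z)=\prod_{1\le i<j\le d}\frac{1-z_j/z_i}{f(z_j/z_i)} .
$$
Integrals over tori are taken with respect to the Haar probability measure. On the torus $|W|^2$ is symmetric, and $c|V|^2\le|W|^2\le C|V|^2$ for fixed $d$. The polynomials $P_\kappa(z_1,\dots,z_d)$ are orthogonal for the scalar product $\langle R_1,R_2\rangle=\frac1{d!}\int R_1\overline{R_2}\,|W|^2$, and
\begin{equation}\label{norm}
\|P_\kappa\|^2=\prod_{1\le i<j\le d}\frac{f(q^{\kappa_i-\kappa_j}t^{j-i-1})}{f(q^{\kappa_i-\kappa_j}t^{j-i})}.
\end{equation}
See \cite[Ch.~VI, (9.5) and \S9, Ex.~1]{Mac}; these identities extend to $|q|,|t|<1$ by analyticity.

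Let $P^\infty_\kappa$ be the sum of $z^\kappa/W(z)$ over all permutations of the variables. For every symmetric polynomial $R$ we have
\begin{equation}\label{pair}
\langle R,P_\kappa^\infty\rangle=\int R(z)\,z^{-\kappa}\,W(z).
\end{equation}
Part a) of the next lemma and its method are due to Ruijsenaars \cite{Ru}, see also van Diejen \cite{vD}. We repeat the argument because b) depends on it.

\begin{lemma}\label{Lasym}
Fix $d\ge2$. Let $\kappa$ have at most $d$ rows and put $h=\min_{i<d}(\kappa_i-\kappa_{i+1})$. Then

a) $\|P_\kappa\|=1+O(e^{-ch})$ and $\|P_\kappa-P_\kappa^\infty\|=O(e^{-ch})$;

b) $\displaystyle P_\kappa(1^d)=f(1)^D\frac{V(\kappa)}{V(\delta)}+O\bigl((1+\kappa_1-\kappa_d)^{D-1}+(1+|\kappa|)^Ce^{-ch}\bigr)$.
\end{lemma}

For $d=1$ the same formulas hold with no error terms.

\begin{proof}
The first estimate follows from \eqref{norm}. Expand $\prod_{i<j}f(z_j/z_i)=\sum_\eta c_\eta z^{-\eta}$. Here $\eta$ runs over nonnegative integer combinations of the vectors $e_i-e_j$, $i<j$. We have $c_0=1$ and $\sum c_\eta=f(1)^D$. The function is holomorphic near the torus, so $|c_\eta|\le Ce^{-c|\eta|}$, where $|\eta|=\sum|\eta_i|$.

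For $\mu\in\mathbb Z^d$ let $s_\mu=\det(z_i^{\mu_j+\delta_j})/V(z)$. Then $\|s_\mu\|\le C$ and $P_\kappa^\infty=\sum_\eta c_\eta s_{\kappa-\eta}$. Hence the truncation $T_\kappa=\sum_{|\eta|\le h}c_\eta s_{\kappa-\eta}$ satisfies $\|P^\infty_\kappa-T_\kappa\|\le Ce^{-ch}$.

For $0<|\eta|\le h$ the vector $\kappa-\eta$ is a partition lower than $\kappa$ in the dominance order. So $R=P_\kappa-T_\kappa$ is a combination of Schur polynomials $s_\mu$ with $\mu<\kappa$. Each of them is orthogonal to $P_\kappa$. By \eqref{pair} it is also orthogonal to $P_\kappa^\infty$, because $W$ is a power series in the ratios $z_j/z_i$, $i<j$. Thus $\|R\|^2=\langle P_\kappa^\infty-T_\kappa,R\rangle$, and $\|R\|\le Ce^{-ch}$. This proves a).

The Schur polynomials are orthonormal for the weight $|V|^2$. Therefore the Schur coefficients of $R$ are $O(e^{-ch})$, and $|R(1^d)|\le C(1+|\kappa|)^Ce^{-ch}$. Finally,
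$$
s_{\kappa-\eta}(1^d)=\frac{V(\kappa+\delta-\eta)}{V(\delta)}=\frac{V(\kappa)}{V(\delta)}+O\bigl((1+|\eta|)^D(1+\kappa_1-\kappa_d)^{D-1}\bigr).
$$
Summing this with the coefficients $c_\eta$, $|\eta|\le h$, gives b).
\end{proof}

\subsection{}

The last lemma concerns the Plancherel collection. Its first step adapts the unitary-integral approach to longest increasing subsequences, see \cite{J98}.

\begin{lemma}\label{Lplan}
Let $\gamma=1$, $j\ge1$ and $0<y<2/\sqrt\theta$. Then $\Prob(\lambda'_j(n)\le y\sqrt n)\to0$.
\end{lemma}

\begin{proof}
Put $m=\lfloor y\sqrt n\rfloor$. The Cauchy identity gives $\sum_\lambda Q_\lambda(\cP)P_\lambda=e^{\theta p_1}$. Hence
\begin{equation}\label{planch}
M_n^{\cP}(\lambda)=\frac{\theta^n(\dim\lambda)^2}{n!\,b_\lambda}=n!\,\theta^{-n}b_\lambda P_\lambda(\cP)^2 .
\end{equation}

{\it Step 1}. We prove that $\Prob(\lambda'_1(n)\le m)\le e^{-cn}$ for large $n$.

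Use the scalar product in $m$ variables. If $\lambda_1'\le m$, then $b_\lambda\|P_\lambda\|^2\ge e^{-Cm}$ by Lemma \ref{Lcoef}b, \eqref{norm} and \eqref{logf}. By \eqref{planch} and orthogonality,
\begin{equation}\label{max}
\Prob(\lambda_1'(n)\le m)\le e^{Cm}\frac{\theta^n}{n!}\|p_1^n\|^2
\le e^{Cm}\max_{|z_1|=\dots=|z_m|=1}\frac{(\theta|p_1(z)|^2)^n}{n!}\,|W(z)|^2 .
\end{equation}
Put $\theta_k=(1-t^k)/(1-q^k)>0$, so that $\log f(u)=\sum_{k\ge1}(\theta_k-1)u^k/k$. Let $r=1-1/m$. Since $r|1-u|^2\le|1-ru|^2$ for $|u|=1$, we have
$$
\log|W(z)|^2\le\frac{m^2}2\log\frac1r-\sum_{k\ge1}\frac{\theta_k-1+r^k}{k}\bigl(|p_k(z)|^2-m\bigr).
$$
The numbers $\theta_k-1$ decay exponentially, and $\theta_k>0$. So for large $m$ all the coefficients $\theta_k-1+r^k$ are nonnegative. Also $(1-r^k)|p_k|^2/k\le m$. Hence, for each fixed $k_0$,
\begin{equation}\label{energy}
\log|W(z)|^2\le Cm\log m-\sum_{k=1}^{k_0}\frac{\theta_k}{k}|p_k(z)|^2 .
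\end{equation}

Choose $0<\varepsilon<1$ with $\sqrt{(1-\varepsilon)/\theta}>(\frac12+\varepsilon)y$, and then $k_0$ with $\frac{k_0}{k_0+1}(1+2\varepsilon)\ge1+\varepsilon$. Put $v=\theta|p_1(z)|^2$. By \eqref{max} and \eqref{energy}, it suffices to show that
$$
\frac{v^ne^{-v}}{n!}\cdot\exp\Bigl(-\sum_{k=2}^{k_0}\frac{\theta_k}k|p_k(z)|^2\Bigr)\le e^{-cn}.
$$
Both factors are at most $1$. If $v\le(1-\varepsilon)n$, the first one is at most $((1-\varepsilon)e^\varepsilon)^n$. Otherwise $|p_1|>(\frac12+\varepsilon)m$. Rotate $z$ so that $p_1<0$, and sum the Fej\'er kernel $\sum_{|k|\le k_0}(1-\frac{|k|}{k_0+1})u^k\ge0$ over $u=z_1,\dots,z_m$. This gives
$$
2\sum_{k=2}^{k_0}|p_k|\ge\frac{2k_0}{k_0+1}|p_1|-m\ge\varepsilon m .
$$
So the second factor is at most $e^{-cm^2}$, as needed.

{\it Step 2}. By Lemma \ref{Lmgf} for the dual parameters, with $a=1/\sqrt n$ and $a'=2/\sqrt n$, there is $A$ such that $\Prob(\lambda_1'(n)>A\sqrt n)\to0$. Let $\lambda\in\mathbb Y_n$ satisfy $\lambda'_1\le A\sqrt n$ and $\lambda'_j\le m$. Put $\mu=(\lambda_1,\dots,\lambda_m)$. Then $s=|\lambda/\mu|\le jA\sqrt n$.

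The Pieri rule and Lemma \ref{Lcoef}c give $P_\lambda(\cP)\le C^sP_\mu(\cP)$. By \eqref{planch} and Lemma \ref{Lcoef}b,
$$
M_n^{\cP}(\lambda)\le e^{C\sqrt n\log n}M_{n-s}^{\cP}(\mu).
$$
Each $\mu$ arises from at most $(n+1)^j$ diagrams $\lambda$, and $\mu_1'\le m$. Step 1, applied with a slightly larger $y$, bounds $M_{n-s}^{\cP}(\mu:\mu'_1\le m)$ by $e^{-cn}$ uniformly in $s\le jA\sqrt n$. So the total probability of these $\lambda$ tends to zero.
\end{proof}

\section{Proofs of theorems}

\subsection{The proof of Theorem 2}

We label the first $K$ rows and the first $L$ columns by a single set $I$. For $i\in I$ let $\ell_i$, $a_i$, $N_i$, $\xi_i$, $z_i$ be the corresponding length, parameter, letter count, limit variable and complex variable. For the $j$-th column these are $\lambda'_j$, $\beta_j$, $N_{y_j}$, $\xi'_j$, $w_j$. We write $\cP_z$ for $\cP_{z,w}$, and $\ell_B$, $z_B$ for the parts of $\ell$, $z$ in a block $B$. The variable $z$ ranges over the torus $\mathbb T^I$. For blocks of columns, $P$, $f$ and $W$ are taken with the parameters $(t,q)$. Put
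$$
\chi_\ell(z)=\prod_B\frac{P_{\ell_B}(z_B)}{P_{\ell_B}(1^{|B|})},\qquad
F(z)=\E\prod_{i\in I}z_i^{-\xi_i},\qquad
S(z)=1+\sum_{i\in I}a_i(z_i-1).
$$

Let $\varepsilon>0$ be less than one third of each nonzero difference $\alpha_i-\alpha_{i+1}$, $i\le K$, and $\beta_j-\beta_{j+1}$, $j\le L$. Let $\Omega_n$ be the set of $\lambda\in\mathbb Y_n$ with $P_\lambda(\cP)>0$ and
$$
|\lambda_i-\alpha_in|\le\varepsilon n\quad(i\le K+1),\qquad |\lambda'_j-\beta_jn|\le\varepsilon n\quad(j\le L+1).
$$
By \eqref{lln}, $M_n^{\cP}(\Omega_n)\ge1-Ce^{-cn}$. On $\Omega_n$ the last row or column of each block in $I$ is longer than the next one by at least $\varepsilon n$. We claim that, uniformly in $\lambda\in\Omega_n$ and $z\in\mathbb T^I$,
\begin{equation}\label{ratio}
\frac{P_\lambda(\cP_z)}{P_\lambda(\cP)}=F(z)\chi_\ell(z)+O(e^{-cn}).
\end{equation}

Let $B=\{1,\dots,d\}$ be the first block of rows and $a=a_B$. Write $\cP=(a^d,\sigma)$ and $\cP_z=(az_B,\sigma_z)$. Apply Lemma \ref{Lfact} to the numerator and to the denominator. It shows that $P_\nu(\sigma)>0$ and
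$$
\frac{P_\lambda(\cP_z)}{P_\lambda(\cP)}=
\frac{P_\kappa(z_B)}{P_\kappa(1^d)}\cdot\prod_{i\in B}\frac{H_{\sigma_z}(1/(az_i))}{H_\sigma(1/a)}\cdot\frac{P_\nu(\sigma_z)}{P_\nu(\sigma)}+O(e^{-cn}).
$$
All the ratios have modulus at most $1$. Repeat this with the last ratio until $K$ rows are removed. By \eqref{dual}, the remaining ratio does not change if we transpose the diagram and pass to the dual parameters. For large $n$ the transposed diagram has rows $\lambda'_j-K$, $j\le L$. Remove their blocks in the same way. The final ratio is $1$, because the remaining parameters do not depend on $z$.

Adding $K$ to all $d$ parts of $\kappa$ multiplies $P_\kappa(w_1,\dots,w_d)$ by $(w_1\cdots w_d)^K$. So we have obtained $\chi_\ell(z)$ times $\prod_{j\le L}w_j^{-K}$ times a product of ratios of the functions $H$. To compute this factor, return for a moment to separate indices for rows and columns, and put $z_i=1$ for $i>K$, $w_j=1$ for $j>L$. By \eqref{H} and the $q$-binomial theorem, it is the product of the following expressions:
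\begin{itemize}
\item $\exp\bigl(\theta\gamma(z_i^{-1}-1)/\alpha_i\bigr)=\E z_i^{-U_i}$, and dually $\E w_j^{-U'_j}$;
\item $\E(z_k/z_i)^{G_{ik}}$ for $\alpha_i>\alpha_k$, and dually $\E(w_k/w_j)^{G'_{jk}}$ for $\beta_j>\beta_k$;
\item for $i\le K$ or $j\le L$,
\begin{equation}\label{bern}
\frac{\theta\beta_jz_i^{-1}+\alpha_iw_j^{-1}}{\alpha_i+\theta\beta_j}=\E\,z_i^{-Y_{ij}}w_j^{-(1-Y_{ij})}.
\end{equation}
\end{itemize}
For $i\le K$ the expression \eqref{bern} comes from the $i$-th row and absorbs one factor $w_j^{-1}$. For $i>K$ it comes from the $j$-th column. The product is $F(z)$, and \eqref{ratio} is proved.

Now let all $z_i$, $i\in B$, be equal to one variable $\zeta_B$. Then $\chi_\ell(z)=\prod_B\zeta_B^{|\ell_B|}$. By \eqref{coupling} and \eqref{ratio}, for $\lambda\in\Omega_n$,
$$
\E\Bigl[\prod_B\zeta_B^{-\epsilon_B(n)}\Bigm|\lambda(n)=\lambda\Bigr]=\E\prod_B\zeta_B^{-\xi_B}+O(e^{-cn}).
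$$
So the two laws assign to each point probabilities which differ by $O(e^{-cn})$. The first law is supported on at most $(n+1)^{K+L}$ points. Hence their total variation distance is exponentially small, and averaging over $\lambda$ gives the first assertion. The other two follow after decreasing $c$, since $|\epsilon_B(n)|\le n$ and $\xi_B$ has exponential tails. Theorem 2 is proved.

\subsection{The proof of Theorem 1b}

Enlarge $K$ and $L$ so that the last blocks are complete, and keep the notation of section 3.1. If still $\sum_Ia_i<1$, put $J=I$. Otherwise choose one of the added indices $i_0$ and put $J=I\setminus\{i_0\}$; we call this case {\it degenerate}. It suffices to prove the bound for the coordinates in $J$. Let $r=|J|$.

In the degenerate case $\cP$ consists of $K$ $\alpha$-parameters and $L$ $\beta$-parameters. Then $\lambda_{K+1}\le L$ by branching, and $\sum_I\ell_i=n+KL$ on $\Omega_n$ for large $n$. In this case we extend $\ell\in\mathbb Z^J$ to $I$ by this relation. We extend a space variable $x\in\mathbb R^J$ by $x_{i_0}=-\sum_Jx_i$, and we put the $i_0$-th Fourier variable and the derivative $\partial_{i_0}$ equal to zero.

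Let $D_B$, $\delta_B$, $f_B$ be the $D$, $\delta$, $f$ of a block $B$. From now on $D=\sum_BD_B$ and $W(z)=\prod_BW(z_B)$. The Vandermonde factors will arise from a local limit computation, as in Kuperberg's treatment \cite{Kup} of uniform random words.

\medskip
{\it Step 1. The limit density.}
The matrix $\Sigma=(a_i\delta_{ik}-a_ia_k)_{i,k\in J}$ is positive definite. The centred Gaussian density with this covariance is
$$
\varrho_0(x)=\mathrm{const}\cdot\exp\Bigl(-\sum_J\frac{x_i^2}{2a_i}-\frac{(\sum_Jx_i)^2}{2(1-\sum_Ja_i)}\Bigr).
$$
By the GUE eigenvalue formula, the law of the ordered spectrum of $X_B$ has density $V(x_B)^2/(a_B^{D_B}V(\delta_B))$, on decreasing $x_B$, with respect to the law of the diagonal of $X_B$. This factor is invariant under a common shift of the coordinates in $B$. The diagonal entries of the matrices $X_B-a_BT\cdot\mathrm{Id}$ have covariance $\Sigma$. So the limit vector $Z=(Z_i)_{i\in J}$ has density
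$$
\varrho(x)=\varrho_0(x)\prod_B\frac{V(x_B)^2}{a_B^{D_B}V(\delta_B)}\,\mathbf 1_{\{x_B\text{ is decreasing}\}} .
$$
We also have
\begin{equation}\label{deriv}
\prod_BV(-\partial_B)\,\varrho_0(x)=\varrho_0(x)\prod_Ba_B^{-D_B}V(x_B).
\end{equation}
Indeed, the left-hand side is $\varrho_0$ times a polynomial of degree at most $D$ which is skew-symmetric in each block. (In the degenerate case we identify $\mathbb R^J$ with the hyperplane $\sum_Ix_i=0$.) This polynomial is a constant multiple of $\prod_BV(x_B)$. The constant is found from $(\partial_k-\partial_i)\varrho_0=a_B^{-1}(x_i-x_k)\varrho_0$ for $i,k\in B$.

\medskip
{\it Step 2. The generating function.}
Let $\pi_n(\ell)$ be the probability that $\lambda(n)\in\Omega_n$ and its vector of lengths is $\ell$. Put $\Phi_n(z)=\sum_\ell\pi_n(\ell)\chi_\ell(z)$. Since $\sum_\lambda\dim\lambda\cdot P_\lambda(\cP_z)=S(z)^n$, averaging \eqref{ratio} gives
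\begin{equation}\label{gen}
F(z)\Phi_n(z)=S(z)^n+O(e^{-cn}),\qquad z\in\mathbb T^I .
\end{equation}
Near $z=(1,\dots,1)$ we may divide by $F$. Elsewhere $F$ may vanish, but we claim that for every $c_0>0$
\begin{equation}\label{far}
\Phi_n(z)=O(e^{-cn})\quad\text{uniformly on }\{z\in\mathbb T^I:\ |S(z)|\le1-c_0\}.
\end{equation}

The only factors of $F$ with zeros on the torus are the factors \eqref{bern} with $\alpha_i=\theta\beta_j$. Their number $k$ is finite. Each of them has modulus at least a constant times the distance to the hypersurface $z_i=-w_j$. The product of the other factors converges uniformly and is bounded away from zero. So for every $z$ and small $\eta>0$ there is $z'\in\mathbb T^I$ within distance $\eta$ of $z$ with $|F(z')|\ge c\eta^k$.

The polynomial $\Phi_n$ has degree $O(n)$ and nonnegative coefficients with sum at most $1$. Its Lipschitz constant on the torus is therefore $O(n)$. For $z$ as in \eqref{far}, formula \eqref{gen} at $z'$ gives $|\Phi_n(z)|\le C\eta^{-k}e^{-cn}+Cn\eta$. Taking $\eta=e^{-cn/(k+1)}$ proves \eqref{far}.

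\medskip
{\it Step 3. Inversion.}
Let $\mathcal L_n$ be the set of $\ell\in\mathbb Z^J$ such that $0\le\ell_i\le n$ for all $i\in I$, and inside each block every coordinate exceeds the next one by at least $\log^2n$. We write $O(n^{-\infty})$ for a quantity which is $O(n^{-N})$ for every $N$, uniformly in $\ell\in\mathcal L_n$.

Take the scalar product of $\Phi_n$ with $\prod_BP_{\ell_B}(z_B)$, using the product of section 2.4 in each block. We have $|\Phi_n|\le1$, and $P_{\ell_B}(1^{|B|})\le Cn^C$ by Lemma \ref{Lasym}b. So orthogonality, Lemma \ref{Lasym}a and \eqref{pair} give
\begin{equation}\label{inv}
\pi_n(\ell)=\prod_BP_{\ell_B}(1^{|B|})\int_{\mathbb T^J}\Phi_n(z)\,z^{-\ell}\,W(z)+O(n^{-\infty}),\qquad\ell\in\mathcal L_n .
\end{equation}
In the degenerate case we have put $z_{i_0}=1$. This is allowed because the integrand is homogeneous of degree zero.

Put $x_i=(\ell_i-a_in)/\sqrt n$ for $i\in J$. By Lemma \ref{Lasym}b,
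\begin{equation}\label{dim}
\prod_BP_{\ell_B}(1^{|B|})=n^{D/2}\Bigl(\prod_Bf_B(1)^{D_B}\frac{V(x_B)}{V(\delta_B)}+O\bigl(n^{-1/2}(1+|x|)^D\bigr)\Bigr).
\end{equation}

\medskip
{\it Step 4. The integral.}
Write $z=e^{\ii u}$, $u\in[-\pi,\pi]^J$. Since $\sum_Ja_i<1$, we have $|S|<1$ for $u\ne0$. Near $u=0$,
$$
\log S(e^{\ii u})=\ii\,a\cdot u-\tfrac12u\cdot\Sigma u+R(u),\qquad W(e^{\ii u})=A_0(u)\prod_BV(\ii u_B).
$$
Here $R$ and $A_0$ are smooth, $R(u)=O(|u|^3)$, and $A_0(0)=\prod_Bf_B(1)^{-D_B}$. Take a smooth cutoff function $\omega$, equal to $1$ near $0$, on whose support $|F|\ge\frac12$ and $|R(u)|\le\frac14u\cdot\Sigma u$. Put $A=\omega A_0/F$, so that $A(0)=A_0(0)$.

Use \eqref{far} to insert $\omega$, then use \eqref{gen}, and substitute $u=v/\sqrt n$. Up to $O(e^{-cn})$, the integral in \eqref{inv} equals
$$
\frac{n^{-(r+D)/2}}{(2\pi)^r}\int_{\mathbb R^J}A(v/\sqrt n)\,e^{nR(v/\sqrt n)}\,e^{-v\cdot\Sigma v/2}\prod_BV(\ii v_B)\,e^{-\ii x\cdot v}\,dv .
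$$
On the support of the integrand, $nR(v/\sqrt n)$ and each of its derivatives are $O(n^{-1/2}(1+|v|)^3)$, and $|nR(v/\sqrt n)|\le\frac14v\cdot\Sigma v$. Outside the support of $A(v/\sqrt n)$ we have $|v|\ge c\sqrt n$. Consequently the function
$$
\bigl(A(v/\sqrt n)\,e^{nR(v/\sqrt n)}-A(0)\bigr)e^{-v\cdot\Sigma v/2}
$$
and each of its derivatives are $O(n^{-1/2}e^{-c|v|^2})$ on $\mathbb R^J$. Integrating by parts, we find that for every $N$ the integral in \eqref{inv} is
$$
n^{-(r+D)/2}\Bigl(A(0)\prod_BV(-\partial_B)\varrho_0(x)+O\bigl(n^{-1/2}(1+|x|)^{-N}\bigr)\Bigr)+O(e^{-cn}).
$$
Combine this with \eqref{deriv}, \eqref{inv} and \eqref{dim}. The constants $f_B(1)$ cancel, and we obtain
\begin{equation}\label{local}
\pi_n(\ell)=n^{-r/2}\Bigl(\varrho(x)+O\bigl(n^{-1/2}(1+|x|)^{-r-1}\bigr)\Bigr)+O(n^{-\infty}),\qquad\ell\in\mathcal L_n .
\end{equation}

\medskip
{\it Step 5. Summation.}
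Let $\hat\pi_n$ be the law of $(\lfloor a_in+\sqrt nZ_i\rfloor)_{i\in J}$. The density $\varrho$ is continuously differentiable and its gradient is $O(e^{-c|x|^2})$. So $\hat\pi_n$ also satisfies \eqref{local}. Since $|\mathcal L_n|\le(n+1)^r$, we get
$$
\sum_{\ell\in\mathcal L_n}|\hat\pi_n(\ell)-\pi_n(\ell)|\le Cn^{-1/2}.
$$
For distinct $i,k$ in one block, $\varrho(x)\le C(x_i-x_k)^2e^{-c|x|^2}$. Hence
$$
\hat\pi_n(\mathbb Z^J\setminus\mathcal L_n)\le C\Bigl(\frac{1+\log^2n}{\sqrt n}\Bigr)^3+Ce^{-cn}\le Cn^{-1/2}.
$$
The law of the vector of lengths of $\lambda(n)$ dominates $\pi_n$ pointwise. So its total variation distance from $\hat\pi_n$ is at most $\sum_\ell\max(\hat\pi_n(\ell)-\pi_n(\ell),0)\le Cn^{-1/2}$. Theorem 1b is proved.

\medskip
It remains to justify the last sentence of Remark 2. Let $K=1$, $L=0$, $\alpha_1>\alpha_2$ and $\alpha_1\notin\{\frac12,1\}$. Put $s^2=\alpha_1(1-\alpha_1)$. By \eqref{gen}, the characteristic function of $(\lambda_1(n)-\alpha_1n)/\sqrt n$ at a fixed point $v$ is
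$$
e^{-s^2v^2/2}\Bigl(1+\frac{\ii v\,\E\xi_1+(\ii v)^3s^2(1-2\alpha_1)/6}{\sqrt n}+O(1/n)\Bigr).
$$
If $\lambda_1(n)$ is replaced by $\lfloor\alpha_1n+\sqrt nZ_1\rfloor$, Poisson summation gives $e^{-s^2v^2/2}\bigl(1-\frac{\ii v}{2\sqrt n}+O(1/n)\bigr)$. The cubic term does not cancel. So the total variation distance is at least $c/\sqrt n$ for large $n$, and the same holds for larger $K$ and $L$.

\subsection{The proof of Theorem 1a}

For the rows and columns with positive parameters, the joint convergence follows from Theorem 1b. If their parameters add up to $1$, omit one coordinate and recover it from the relations $\sum\ell_i=n+KL$ and $\sum Z_i=0$. The other coordinates of the limit are constants, so it is enough to prove that each of them converges in probability.

{\it Upper bound}. Let $\alpha_i=0$ and $y>2\sqrt{\theta\gamma}$. The collection $\sigma$ in Lemma \ref{Lmgf} has no $\alpha$-parameters. By \eqref{H} and the summability of the $\beta_j$, we have $\log H_\sigma(u)=\theta\gamma u+o(u)$ as $u\to+\infty$. Apply the lemma with $a=A/\sqrt n$ and $a'=A'/\sqrt n$, where $0<A<A'$. We get
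$$
\Prob(\lambda_i(n)\ge y\sqrt n)\le C\exp\Bigl(\sqrt n\,\Bigl[A'-A+\frac{\theta\gamma}A-\frac{\theta\gamma}{A'}-y\log\frac{A'}A+o(1)\Bigr]\Bigr).
$$
Choose $A$ with $A+\theta\gamma/A<y$. The main term in the brackets vanishes at $A'=A$, and its derivative in $A'$ there is $(A+\theta\gamma/A-y)/A<0$. So it is negative for a suitable $A'$, and the probability tends to zero.

{\it Lower bound}. We may assume $\gamma>0$. Apply Lemma \ref{Lcoup}, conditioned on $|\lambda|=n$, with $\sigma=(0,0,\gamma)$. It gives a diagram $\mu\subset\lambda(n)$ with $|\mu|/n\to\gamma$ in probability. Given its size, $\mu$ has the law considered in Lemma \ref{Lplan}. Hence $\Prob(\lambda'_j(n)\le y\sqrt n)\to0$ for every $j$ and every $y<2\sqrt{\gamma/\theta}$.

By \eqref{dual}, the upper bound also holds for columns with $\beta_j=0$, and the lower bound also holds for rows, with $\theta$ replaced by $1/\theta$. Theorem 1 is proved.

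\end{document}
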